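\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Slices and regularity]{Transversal slices and regularity of the totally nonnegative wonderful compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Xie showed that the totally nonnegative cells in the wonderful compactification of a split adjoint group form a regular CW complex. We give a shorter proof of this theorem and of the closure relations, which needs neither a Kac--Moody group nor a shelling of the face poset. Near a point of its boundary, a cell is the product of a Euclidean space and a contractible cone. Unless this cone is a ray, a torus action splits a line off its link, and this is enough to recognize the closed link as a ball.
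\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $G$ is an adjoint semisimple group that is split over $\R$, and $\overline G$ is the wonderful compactification of De Concini and Procesi \cite{DP83}. Write $\overline{G_{\ge0}}$ for the closure of Lusztig's monoid $G_{\ge0}$ \cite{L94} in the compact manifold $\overline G(\R)$. He \cite{He04} partitioned this space into semi-algebraic cells. The following statement about these cells was conjectured by Galashin, Karp and Lam \cite[\S10]{GKL22} and proved by He and Xie \cite{HX26}. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
The cells of $\overline{G_{\ge0}}$ form a regular CW complex. That is, the closure of each cell is a union of cells, and is homeomorphic to a closed ball whose interior corresponds to the cell. In particular, the whole space is a closed ball of dimension $\dim G$.
\end{theorem}

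Theorems of this kind were proved by Hersh \cite{Her14} for the link of the identity in the nonnegative unipotent monoid, by Galashin--Karp--Lam \cite{GKL22} for partial flag varieties, and by Bao--He \cite{BH24} for Kac--Moody flag varieties. He and Xie deduce Theorem~\ref{thm:main} from the last of these. They embed charts of $\overline G$ in the flag variety of a Kac--Moody group of three times the rank, and check that the embeddings respect positivity. This shows that the closed cells are manifolds with boundary. They then construct a CL-labeling of the face poset to identify the boundaries as spheres, and apply the generalized Poincar\'e conjecture. Independently, Evens and Karp \cite{EK26} used a contractive flow to show that the nonnegative part of each $G\times G$-orbit closure is a ball. Their argument avoids the Poincar\'e conjecture, but it treats only one cell in each orbit.

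Our proof stays inside $\overline G$ and has three steps.

\begin{enumerate}
\item A cell that meets one of the standard affine charts lies in it, because the extremal columns of a nonnegative point are zero or nonnegative flags. In such a chart the cell is a product, so its factors are contractible.
\item Each point lies in one $B^+\times B^+$-orbit and one $B^-\times B^-$-orbit. We combine transversal slices to these two orbits into a vector space $S$. Every nearby cell is then described by a cone in $S$, which is contractible by (1).
\item A torus acts on $S$ with pairwise non-proportional weights. As a result, the link of each cone is a point or has the form $\R\times N$ with $N$ contractible. A compact manifold with such an interior is a ball, and the theorem follows by induction on links.
\end{enumerate}

From total positivity we quote the description of the cells in \cite{He04} and four facts about the open cells of $G/B^+$, listed in \S\ref{ss:flags}. From topology we quote the generalized Poincar\'e conjecture and the collar theorem. All of these are also inputs to \cite{HX26}. We use no earlier regularity theorem and no information about the face poset; the closure relations come out at the end. The atlas and the CL-labeling of \cite{HX26} are of independent interest, and we do not recover them.

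Several of the ideas have earlier sources. Induction on links defined by dilations comes from Fomin--Shapiro \cite{FS00} and \cite{GKL22}. The coordinates of \S\ref{ss:charts} go back to \cite{KL79,KWY13} and also enter the atlas of \cite{HX26}. Propositions~\ref{prop:component} and~\ref{prop:chart} are results of \cite[\S3]{HX26}. We reprove them, the second by a different argument. The use of connected components to split a cell as a product is taken from \cite[\S3]{BH24}. Attractive slices to Borel orbits in $\overline G$ appear in Springer's paper \cite{Spr02}. Lemma~\ref{lem:ball} adapts Stallings' observation \cite{St62} on the simple connectivity at infinity of products of contractible open manifolds. Its special case with Euclidean interior is recorded by Lam in \cite[Lemma~2.7]{Lam26}.

Section~\ref{sec:prelim} fixes notation and states the results on positivity that we quote. Section~\ref{sec:charts} studies cells in charts, and Section~\ref{sec:slices} constructs the slices and their cones. The theorem is proved in Section~\ref{sec:regularity}, and Section~\ref{sec:example} illustrates the construction for $PGL_2$.

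\section{The wonderful compactification}\label{sec:prelim}

\subsection{Notation}
We identify real varieties with their sets of real points. Closures are taken in the Hausdorff topology unless we say otherwise.

Fix a pinning $(T,B^+,B^-,x_i,y_i;i\in I)$ of $G$, with unipotent radicals $U^\pm$, simple roots $\alpha_i$ and Weyl group $W$. Let $\omega_i^\vee$ be the fundamental coweights and $\rho^\vee$ their sum. Fix an integer $h$ larger than the height $\hgt(\beta)$ of every root $\beta$. Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ from a reduced word for $w$. Let $\iota$ be the anti-automorphism of $G$ that fixes $T$ pointwise and exchanges $x_i(a)$ with $y_i(a)$. It satisfies $\iota(\dot w)=\dot w^{-1}$.

For $J\subseteq I$ we have the standard opposite parabolic subgroups $P_J^\pm$, their unipotent radicals $U_{P_J^\pm}$, their common Levi subgroup $L_J$, and $U_J^\pm=U^\pm\cap L_J$. We write $w=w^Jw_J$, where $w_J\in W_J$ and $w^J$ belongs to the set $W^J$ of minimal coset representatives.

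The monoid $G_{\ge0}$ is generated by the identity component $T_{>0}$ of $T$ and the elements $x_i(a),y_i(a)$ with $a>0$. Its totally positive part $G_{>0}$ is dense in it \cite{L94}.

If a group $H\cong\R_{>0}^k$ acts on a space $C$, a \emph{weight function} is a continuous map $f:C\to\R_{>0}$ such that $f(t\cdot y)=\chi(t)f(y)$ for some character $\chi$ of $H$. We say that $C$ \emph{has enough weight functions} if finitely many of them separate its points.

\subsection{Totally nonnegative flags}\label{ss:flags}
Let $\CB=G/B^+$, and let $\CB_{\ge0}$ be the closure of $G_{\ge0}B^+/B^+$. It is stable under $G_{\ge0}$, and is the disjoint union of the sets
\[
\CB_{v,w,>0}=\CB_{\ge0}\cap (B^-\dot vB^+/B^+)\cap (B^+\dot wB^+/B^+),\qquad v\le w .
\]
Given a reduced word $w=s_{i_1}\cdots s_{i_n}$ and $v\le w$, there is a unique way to write $v=\sigma_1\cdots\sigma_n$ with $\sigma_k\in\{1,s_{i_k}\}$ and $\sigma_1\cdots\sigma_{k-1}<\sigma_1\cdots\sigma_{k-1}s_{i_k}$ for all $k$ \cite[Lemma~3.5]{MR04}. Let $G_{v,w}$ be the set of products $g_1\cdots g_n$ in which $g_k=\dot s_{i_k}$ if $\sigma_k\ne1$, and $g_k=y_{i_k}(p_k)$ with $p_k>0$ if $\sigma_k=1$. This set depends on the word. From the definition,
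\begin{equation}\label{eq:MR}
G_{v,w}\subseteq B^+\dot wB^+\cap U^-\dot v .
\end{equation}
We use the following facts.

\begin{itemize}
\item[(F1)] The map $(p_k)\mapsto g_1\cdots g_nB^+$ is a homeomorphism $\R_{>0}^{\ell(w)-\ell(v)}\to\CB_{v,w,>0}$ \cite[Proposition~5.2 and Theorem~11.3]{MR04}.
\item[(F2)] The set $y_i(\R_{>0})\CB_{v,w,>0}$ lies in a single cell $\CB_{v',w',>0}$ \cite[Proposition~5.2]{BH21}.
\item[(F3)] The cell $\CB_{v,w,>0}$ lies in $\dot uU^-B^+/B^+$ if $v\le u\le w$, and is disjoint from this set otherwise \cite[Theorem~A(1) and \S3.3(a)]{BH24}.
\item[(F4)] Suppose that $\dot un'n''B^+\in\CB_{v,w,>0}$, where $n'\in U^-\cap\dot u^{-1}U^\pm\dot u$ and $n''\in U^-\cap\dot u^{-1}U^\mp\dot u$. Then $\dot un''B^+$ lies in $\CB_{u,w,>0}$ for the upper signs, and in $\CB_{v,u,>0}$ for the lower signs \cite[Theorem~A(2)]{BH24}.
\end{itemize}

Moving $t\in T_{>0}$ through the product $g_1\cdots g_n$ rescales each $p_k$ by a character of $t$. So by (F1), each $\CB_{v,w,>0}$ has enough weight functions for $T_{>0}$.

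\subsection{The compactification}
Let $V$ be an irreducible real $G$-module with regular highest weight $\lambda$. Give it an inner product for which $\iota(g)$ is the adjoint of $g$. Let $\eta$ be a highest weight vector and put $\eta_u=\dot u\eta$. We embed $\CB$ in $\mathbb P(V)$ by $gB^+\mapsto[g\eta]$. A flag $[\xi]$ lies in $\dot uU^-B^+/B^+$ exactly when $(\eta_u,\xi)\neq0$.

The wonderful compactification $X=\overline G$ is the Zariski closure of $G$ in $\mathbb P(\End V)$. Put $X_{\ge0}=\overline{G_{\ge0}}$. Taking adjoints extends $\iota$ to an involution of $X$ that preserves $X_{\ge0}$. To keep the two sides symmetric, we let $\bG=G\times G$ act by
\[
(g_1,g_2)\cdot z=g_1\,z\,\iota(g_2),
\]
and we put
\[
\bT=T\times T,\qquad \bU=U^-\times U^-,\qquad \bB_+=B^+\times B^-,\qquad \bB_-=B^-\times B^+ .
\]
Thus $\bB_\pm\cdot z=B^\pm zB^\pm$. The involution $\iota$ exchanges the two factors of $\bG$, and hence exchanges $\bB_+$-orbits with $\bB_-$-orbits.

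For $a\in\R^I$, let $\pi(a)\in X$ be the class of the operator that multiplies the weight space of weight $\lambda-\sum k_i\alpha_i$ by $\prod a_i^{k_i}$. Let $1_J\in\R^I$ be the indicator vector of $J$, let $z_J=\pi(1_J)$, and let $Z_J$ be the $\bG$-orbit of $z_J$. We recall the standard local structure of $X$; see \cite{DP83} or \cite[\S6.1]{BK05}. The variety $X$ is smooth and is the disjoint union of the $Z_J$. The map $(n,a)\mapsto n\cdot\pi(a)$ is an isomorphism
\[
\bU\times\R^I\xrightarrow{\ \sim\ }\CO:=\{z\in X\mid(\eta,z\eta)\ne0\}.
\]
The coordinate $a_i$ is a local equation of the $i$-th boundary divisor, which is $\bG$-stable, and $n\cdot\pi(a)\in Z_J$ exactly when $J=\{i\mid a_i\neq0\}$. Finally,
\begin{equation}\label{eq:stab}
(U_{P_J^+}\times U_{P_J^+})\cdot z_J=\{z_J\},\qquad (l,1)\cdot z_J=(1,\iota(l))\cdot z_J\quad\text{for } l\in L_J.
\end{equation}

\subsection{The cell decomposition}
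Consider tuples $(J;v_1,w_1;v_2,w_2)$ with $J\subseteq I$, $v_k\in W^J$, $w_k\in W$ and $v_k\le w_k$. Choose any reduced word for $w_k$ that begins with a reduced word for $w_k^J$, and set
\begin{equation}\label{eq:cell}
Y=(G_{v_1,w_1}T_{>0}\times G_{v_2,w_2})\cdot z_J .
\end{equation}

\begin{theorem}[{\cite[3.14--3.17]{He04}}]\label{thm:He}
The sets \eqref{eq:cell}, one for each tuple, partition $X_{\ge0}$. Each is a semi-algebraic cell, homeomorphic to the Euclidean space of dimension $|J|+\ell(w_1)-\ell(v_1)+\ell(w_2)-\ell(v_2)$.
\end{theorem}

In \cite{He04} the points of $Y$ are written as $g_1\,l\,z_J\,\iota(g_2)$, with $g_k\in G_{v_k,w_k^J}$ and $l$ in a cell of $L_{J,\ge0}$. This agrees with \eqref{eq:cell}, by \eqref{eq:stab} and the identity $G_{v,w}=G_{v,w^J}G_{1,w_J}$ for $v\in W^J$. We call these sets the \emph{cells} of $X_{\ge0}$. The dense set $G_{>0}$ is the cell with tuple $(I;1,w_0;1,w_0)$.

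\section{Charts and total positivity}\label{sec:charts}

\subsection{Open charts and Borel orbits}\label{ss:charts}
For $r=(r_1,r_2)\in W\times W$, put
\[
\CO_r=\dot r\cdot\CO=\{z\in X\mid(\eta_{r_1},z\eta_{r_2})\neq0\},\qquad \bU_r^\pm=\bU\cap\dot r^{-1}\bB_\pm\dot r .
\]
Multiplication, in either order, identifies $\bU_r^+\times\bU_r^-$ with $\bU$. Given $z=\dot rn\cdot\pi(a)\in\CO_r$, write
\[
n=n_+m_+=n_-m_-,\qquad n_\pm\in\bU_r^\pm,\quad m_\pm\in\bU_r^\mp .
\]
The relation $m_+m_-^{-1}=n_+^{-1}n_-$ recovers a unique $n$ from any pair $(m_+,m_-)$. So we have coordinates
\[
(m_+,m_-,a):\CO_r\xrightarrow{\ \sim\ }\bU_r^-\times\bU_r^+\times\R^I ,
\]
and by construction
\begin{equation}\label{eq:orbit}
\bB_\pm\cdot z=\bB_\pm\dot rm_\pm\cdot\pi(a).
\end{equation}

For $t=(t_1,t_2)\in\bT$, write $t*m=tmt^{-1}$ and $(t*a)_i=\alpha_i(t_1t_2)^{-1}a_i$. Applying $t*{}$ to all three coordinates is the action of $\dot rt\dot r^{-1}\in\bT$ on $\CO_r$, so it preserves every $\bB_\pm$-orbit. Since $G$ is adjoint, we can identify $(\R^*)^I$ with $T\times1$ so that $b*a$ is the coordinatewise product $ba$. For $K\subseteq I$ we regard $(\R^*)^K$ as a subgroup of $(\R^*)^I$.

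\begin{lemma}\label{lem:orbit}
Let $r=(w,v)$ with $v\in W^J$. Then
\[
(B^+\dot wB^+\times B^-\dot v)\cdot z_J=\bB_+\dot r\cdot z_J=\{z\in\CO_r\cap Z_J\mid m_+(z)=1\},
\]
and distinct $r\in W\times W^J$ give distinct orbits. The same holds after exchanging the two factors of $\bG$ and the subscripts $+$ and $-$.
\end{lemma}

\begin{proof}
The third set is $\dot r\bU_r^+\bT\cdot z_J$, so each of the three sets contains the next. As $v\in W^J$, we have $U^+\cap\dot v^{-1}B^-\dot v\subseteq U_{P_J^+}$ and $U_J^-\subseteq\dot v^{-1}B^-\dot v$. With \eqref{eq:stab}, these give
\[
B^+\dot wB^+\times B^-\dot v\subseteq\dot r\bU_r^+\bT\,(U^+\times U_{P_J^+}),\qquad
(U^+\times U_{P_J^+})\cdot z_J=(1\times U_J^-)\cdot z_J\subseteq\bU_r^+\cdot z_J .
\]
Hence the first set lies in the third.

The cocharacter $(\rho^\vee,-h\rho^\vee)$ has positive weights on the unipotent radical of $\bB_+$. For $j\in J$ it has weight $h\hgt(v\alpha_j)-\hgt(w\alpha_j)>0$ on $a_j$. It therefore contracts the orbit to the point $\dot r\cdot z_\emptyset$, which determines $r$. The last assertion follows by applying $\iota$.
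\end{proof}

\subsection{Cells and strata}
Let $Y$ be the cell with tuple $(J;v_1,w_1;v_2,w_2)$. Define
\begin{equation}\label{eq:rpm}
r_+=(w_1,v_2),\qquad r_-=(v_1,w_2),\qquad \Sigma_Y=(\bB_+\dot r_+\cdot z_J)\cap(\bB_-\dot r_-\cdot z_J).
\end{equation}
We call $\Sigma_Y$ the \emph{stratum} of $Y$. Since $\Lie\bB_++\Lie\bB_-=\Lie\bG$, the two orbits meet transversally in $Z_J$, and $\Sigma_Y$ is a smooth submanifold of $X$.

\begin{proposition}\label{prop:component}
We have $Y=\Sigma_Y\cap X_{\ge0}$, and $Y$ is a connected component of $\Sigma_Y$.
\end{proposition}

\begin{proof}
By \eqref{eq:MR} and Lemma~\ref{lem:orbit}, each cell lies in its stratum, and different cells have disjoint strata. So $Y=\Sigma_Y\cap X_{\ge0}$, which is closed in $\Sigma_Y$. We have $\dim Z_J=2\ell(w_0)+|J|$, and by the same lemma the two orbits have codimensions
\[
\dim\bU^-_{r_+}=\ell(w_0)-\ell(w_1)+\ell(v_2),\qquad \dim\bU^+_{r_-}=\ell(w_0)+\ell(v_1)-\ell(w_2)
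\]
in $Z_J$. Thus $\dim\Sigma_Y=\dim Y$, and $Y$ is open in $\Sigma_Y$ by invariance of domain.
\end{proof}

In particular, every cell is a smooth submanifold of $X$ and is stable under $\bT_{>0}=T_{>0}\times T_{>0}$.

\subsection{Cells in charts}

\begin{proposition}\label{prop:chart}
A cell $Y$ that meets $\CO_r$ is contained in $\CO_r$. In that case the flags $[z\eta_{r_2}]$, for $z\in Y$, all lie in one cell of $\CB_{\ge0}$. The same is true of the flags $[\iota(z)\eta_{r_1}]$.
\end{proposition}

\begin{proof}
For $z\in X_{\ge0}$, put $\supp z=\{r\mid z\in\CO_r\}$, and call $z\eta_u$ the $u$-th column of $z$. The monoid $G_{\ge0}$ preserves the closed set $\CB_{\ge0}$, which contains $[\eta_u]$. By continuity, the $u$-th column of $z$ is either zero or spans a flag in some $\CB_{v,w,>0}$. The set $\{u'\mid(u',u)\in\supp z\}$ is empty in the first case, and by (F3) it is the Bruhat interval $[v,w]$ in the second. So knowing $\supp z$ is equivalent to knowing which columns of $z$ vanish and which cells of $\CB_{\ge0}$ contain the others. Since $\iota$ transposes supports, it suffices to show that $\supp z$ is constant on $Y$.

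We use induction on $\ell(w_1)+\ell(w_2)$. If this is zero, then $Y$ lies in one $\bT$-orbit and the claim is clear. Otherwise, applying $\iota$ if necessary, we may assume $w_1\neq1$. Delete the first letter $s_i$ from the word for $w_1$, and the first term $\sigma_1$ from the expression for $v_1$. What remains is a word and an expression of the same kind, for $s_iw_1$ and $\sigma_1v_1\in W^J$. Hence
\[
Y=(\dot s_i,1)\cdot Y'\qquad\text{or}\qquad Y=(y_i(\R_{>0})\times1)\cdot Y',
\]
where $Y'$ is a cell with constant support by induction. In the first case, the support is translated by $(s_i,1)$. In the second case, zero columns remain zero, and by (F2) each of the other columns stays in a single cell of $\CB_{\ge0}$.
\end{proof}

\subsection{The factors of a cell}
Let $Y\subseteq\CO_r$ be a cell, and let $Z_K$ be the $\bG$-orbit containing it. For $a\in\R^I$, put
\[
A_r^\pm(a)=\{m\in\bU_r^\mp\mid\dot rm\cdot\pi(a)\in\bB_\pm\cdot Y\}.
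\]
These sets are empty unless $\{i\mid a_i\ne0\}=K$, and they satisfy
\begin{equation}\label{eq:equiv}
t*A_r^\pm(a)=A_r^\pm(t*a)\qquad\text{for }t\in\bT .
\end{equation}

\begin{lemma}\label{lem:factors}
For either sign, the following hold.
\begin{enumerate}
\item For $y\in Y$, the connected component of $m_\pm(y)$ in $A_r^\pm(a(y))$ is contractible and is contained in $m_\pm(Y)$.
\item The set $m_\pm(Y)$ has enough weight functions for the action $*$ of $\bT_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a=a(y)$. By \eqref{eq:orbit} and \eqref{eq:equiv}, the map $(b,m,m')\mapsto(b*m,\,b*m',\,ba)$ is a homeomorphism
\[
(\R^*)^K\times A_r^+(a)\times A_r^-(a)\xrightarrow{\ \sim\ }\Sigma_Y\cap\CO_r .
\]
The cell $Y$ is a connected component of the right side. So it corresponds to the product of $\R_{>0}^K$ and the two components in question. As $Y$ is contractible, so is each factor.

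(2) For $z=\dot rn\cdot\pi(a)$, the image of $\dot rn$ in $\CB\times\CB$ is $([z\eta_{r_2}],[\iota(z)\eta_{r_1}])$. By Proposition~\ref{prop:chart}, this image stays in one product of two cells of $\CB_{\ge0}$ as $z$ runs over $Y$. By (F4), applied in each factor, the image of $\dot rm_\pm(z)$ also stays in one such product. We thus have a continuous injection of $m_\pm(Y)$ into a product of two cells of $\CB_{\ge0}$, which carries $t*{}$ to the action of $\dot rt\dot r^{-1}$. Now pull back the weight functions of \S\ref{ss:flags}.
\end{proof}

\section{Transversal slices}\label{sec:slices}

\subsection{Cones}
A \emph{dilation} of $S=\R^m$ is a flow $(y_1,\dots,y_m)\mapsto(e^{k_1\tau}y_1,\dots,e^{k_m\tau}y_m)$, $\tau\in\R$, with all $k_i>0$. Each nonzero orbit crosses each sphere centered at $0$ exactly once, and transversally. The flow therefore identifies $S\setminus\{0\}$ with the product of $\R$ and any such sphere.

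A \emph{cone} is a nonempty subset $C\subseteq S\setminus\{0\}$ that is stable under the dilation. Its \emph{link} $\Lambda$ is its intersection with the unit sphere. Thus $\Lambda\cong C/\R$, and $\overline C$ is the open topological cone over $\overline\Lambda$. We call $C$ \emph{split} if $\Lambda$ is a point or is homeomorphic to $\R\times N$ for a contractible space $N$.

\begin{lemma}\label{lem:split}
Let $H\cong\R_{>0}^k$ act diagonally on $S=\R^m$ with pairwise non-proportional weights, and suppose that some one-parameter subgroup acts as a dilation. Let $C\subseteq S\setminus\{0\}$ be $H$-stable and contractible, with enough weight functions. Then $C$ is a split cone.
\end{lemma}

\begin{proof}
Taking logarithms of weight functions gives a continuous injection $F:C\to\R^p$ and a linear map $\chi:\Lie H\to\R^p$ such that
\[
F(\exp(\xi)\cdot y)=F(y)+\chi(\xi).
\]
Since $F$ is injective, $\exp(\ker\chi)$ fixes $C$ pointwise. In particular $\chi(\delta)\neq0$, where $\delta$ generates the dilation.

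Suppose that $\chi$ has rank one. If a coordinate of $S$ is not identically zero on $C$, then its weight vanishes on the hyperplane $\ker\chi$. Only one weight can do so. Hence $C$ is a ray, and its link is a point.

Otherwise, choose $\theta\in\Lie H$ and a linear map $\R^p\to\R^2$ that takes $\chi(\delta),\chi(\theta)$ to the standard basis. Let $N$ be the fiber over $0$ of the composite $C\to\R^p\to\R^2$. Then $(\tau,\tau',y)\mapsto\exp(\tau\delta+\tau'\theta)\cdot y$ is a homeomorphism $\R^2\times N\to C$. So $N$ is contractible, and $C/\R\cong\R\times N$.
\end{proof}

\subsection{The slice at a point}

\begin{proposition}\label{prop:slice}
Let $x$ be a point of a cell $Y_0$. There exist a Zariski open neighborhood $\Omega$ of $x$ in $X$, a space $S$ with a dilation, and a smooth map $\Psi:\Omega\to S$ with the following properties.
\begin{enumerate}
\item $\Psi^{-1}(0)=\Sigma_{Y_0}$, and $\Psi$ is a submersion at $x$.
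\item For each cell $Y\neq Y_0$ that meets $\Omega$, there is a split cone $C_Y\subseteq S$ with $Y\subseteq\Psi^{-1}(C_Y)\subseteq\Sigma_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the map $\Psi$.} Let $J$ and $r_\pm$ be attached to $Y_0$ as in \eqref{eq:rpm}. Put
\[
\Omega=\CO_{r_+}\cap\CO_{r_-}\cap\bigcup_{K\supseteq J}Z_K,\qquad
S=\bU^-_{r_+}\times\bU^+_{r_-}\times\{c\in\R^I\mid c_j=1\text{ for all }j\in J\}.
\]
By Lemma~\ref{lem:orbit}, $\Omega$ contains $\Sigma_{Y_0}$. We identify $S$ with a vector space, with origin $(1,1,1_J)$, by using root subgroup coordinates on the first two factors and the $c_i$, $i\notin J$, on the third.

In this proof, $m_+$ and $a^+$ denote the coordinates $m_+$ and $a$ of the chart $\CO_{r_+}$. Likewise $m_-$ and $a^-$ denote the coordinates $m_-$ and $a$ of the chart $\CO_{r_-}$. Define $c:\Omega\to\R^I$ by $c_j=1$ for $j\in J$ and $c_i=a_i^+$ for $i\notin J$. For $j\in J$, the functions $a^\pm_j$ do not vanish on $\Omega$. For $i\notin J$, the functions $a_i^+$ and $a_i^-$ are local equations of the same divisor, so they differ by a unit. Hence there are regular maps $b_\pm:\Omega\to(\R^*)^I$ with $b_\pm a^\pm=c$. Set
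\[
\Psi=(b_+*m_+,\ b_-*m_-,\ c).
\]
By \eqref{eq:orbit}, if $\Psi(z)=(m,m',c)$, then
\begin{equation}\label{eq:Psi}
\bB_+\cdot z=\bB_+\dot r_+m\cdot\pi(c),\qquad \bB_-\cdot z=\bB_-\dot r_-m'\cdot\pi(c).
\end{equation}

Lemma~\ref{lem:orbit} gives $\Psi^{-1}(0)=\Sigma_{Y_0}$. Since $m_\pm(x)=1$, the kernel of $d\Psi_x$ consists of the vectors tangent to $Z_J$ that are killed by $dm_+$ and $dm_-$. By the same lemma, this kernel is $T_x(\bB_+\cdot x)\cap T_x(\bB_-\cdot x)$. The two orbits are transversal in $Z_J$, so the kernel has codimension
\[
\dim\bU^-_{r_+}+\dim\bU^+_{r_-}+|I\setminus J|=\dim S
\]
in $T_xX$. This proves (1).

\smallskip
\emph{Step 2: a torus acting on $S$.} Let
\[
H=\{(t,t',\zeta)\in T_{>0}^3\mid\alpha_j(\zeta)=1\text{ for all }j\in J\}.
\]
The elements $(t,t^{-1}\zeta)$ and $(t'^{-1}\zeta,t')$ of $\bT$ both act on $\R^I$ as $(\zeta,1)$ does. Let $H$ act on $S$ by
\[
(t,t',\zeta)\cdot(m,m',c)=\bigl((t,t^{-1}\zeta)*m,\ (t'^{-1}\zeta,t')*m',\ (\zeta,1)*c\bigr).
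\]
Since $r_+\in W\times W^J$ and $r_-\in W^J\times W$, we have
\[
\bU^-_{r_+}\subseteq U^-\times U_{P_J^-},\qquad \bU^+_{r_-}\subseteq U_{P_J^-}\times U^- .
\]
So the weights of $H$ on the coordinates of $S$ are distinct members of the list
\[
(-\beta,0,0),\quad(\gamma,0,-\gamma),\quad(0,\gamma,-\gamma),\quad(0,-\beta,0),\quad(0,0,-\alpha_i).
\]
Here $\beta$ is a positive root, $\gamma$ is a positive root that is not a root of $L_J$, and $i\notin J$. The roots $\gamma$ and $\alpha_i$ are nontrivial on the third factor of $H$, so these weights are pairwise non-proportional. All of them are positive on
\[
\delta=-\Bigl(\rho^\vee,\ \rho^\vee,\ h\sum_{i\notin J}\omega_i^\vee\Bigr)\in\Lie H .
\]
We give $S$ the dilation generated by $\delta$.

\smallskip
\emph{Step 3: the cones.} Let $Y\ne Y_0$ be a cell that meets $\Omega$, and let $Z_K$ be the orbit containing it. By Proposition~\ref{prop:chart}, $Y\subseteq\Omega$. Using the sets $A^\pm_r$ attached to $Y$, put
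\[
\Sigma'=\{(m,m',c)\in S\mid m\in A^+_{r_+}(c),\ m'\in A^-_{r_-}(c)\}.
\]
By \eqref{eq:Psi}, $\Psi^{-1}(\Sigma')=\Sigma_Y\cap\Omega$. In particular $0\notin\Sigma'$. By \eqref{eq:equiv}, $\Sigma'$ is $H$-stable. Let $C_Y$ be the connected component of $\Sigma'$ that contains $\Psi(Y)$. It is $H$-stable and satisfies $Y\subseteq\Psi^{-1}(C_Y)\subseteq\Sigma_Y$.

Fix $y\in Y$. Acting by $(\R^*)^{K\setminus J}$ on the fiber of $\Sigma'$ over $c(y)$ gives a homeomorphism
\[
\Sigma'\cong(\R^*)^{K\setminus J}\times A^+_{r_+}(c(y))\times A^-_{r_-}(c(y)),
\]
and $A^\pm_{r_\pm}(c(y))=b_\pm(y)*A^\pm_{r_\pm}(a^\pm(y))$ by \eqref{eq:equiv}. So $C_Y$ is the product of $\R_{>0}^{K\setminus J}$ and translates of two of the components in Lemma~\ref{lem:factors}(1), one from each chart. Hence $C_Y$ is contractible, and
\[
C_Y\subseteq\bigl(b_+(y)*m_+(Y)\bigr)\times\bigl(b_-(y)*m_-(Y)\bigr)\times\R_{>0}^{K\setminus J}c(y).
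\]
The first two factors on the right have enough weight functions for $H$, by Lemma~\ref{lem:factors}(2) and the commutativity of $\bT$. So does the third, namely the $|c_i|$ for $i\in K\setminus J$. By Lemma~\ref{lem:split}, $C_Y$ is a split cone.
\end{proof}

\section{The regularity theorem}\label{sec:regularity}

We prove the following form of Theorem~\ref{thm:main}, which includes the closure relations. Together with Theorem~\ref{thm:He} and Proposition~\ref{prop:component}, it also gives \cite[Theorem~5.1]{HX26}.

\begin{theorem}\label{thm:full}
For each cell $Y$, there is a homeomorphism from a closed ball onto $\overline Y$ that takes the open ball onto $Y$. Moreover, $\overline Y$ is the union of the cells $Y'$ such that $\Sigma_{Y'}$ lies in the Zariski closure of $\Sigma_Y$.
\end{theorem}

\subsection{Recognizing a ball}
We use three classical results about topological manifolds. The boundary of a manifold has a collar \cite{Br62}. A closed $n$-manifold that is homotopy equivalent to $S^n$ is homeomorphic to $S^n$; this is the generalized Poincar\'e conjecture. As a consequence, a compact contractible manifold whose boundary is a sphere is a closed ball. See \cite[\S3.2 and Theorem~3.10]{GKL22} for the last two statements and their sources.

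\begin{lemma}\label{lem:ball}
Let $L$ be a compact topological $n$-manifold with boundary. If the interior of $L$ is homeomorphic to $\R\times N$ with $N$ contractible, then $L$ is a closed ball.
\end{lemma}

\begin{proof}
By the collar theorem, $L$ is contractible. This settles the cases $n\le2$, so assume $n\ge3$. By Lefschetz duality, $\partial L$ has the homology of $S^{n-1}$. It suffices to show that $\partial L$ is simply connected, for then it is a homotopy sphere and the results above apply.

Fix an open collar $\partial L\times[0,1)$. Its complement is a compact subset of $\R\times N$, so it lies in $[-R,R]\times Q$ for some $R>0$ and some compact $Q\subseteq N$. Put $E=(\R\times N)\setminus([-R,R]\times Q)$. For small $\varepsilon>0$ we have
\[
\partial L\times(0,\varepsilon)\subseteq E\subseteq\partial L\times(0,1),
\]
so $\pi_1(\partial L)$ embeds in $\pi_1(E)$. Now $E$ is the union of the two open sets
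\[
E_\pm=\{(\tau,y)\in\R\times N\mid\pm\tau>R\text{ or }y\notin Q\}.
\]
Each $E_\pm$ is contractible, since moving $\tau$ linearly to $\pm(R+1)$ retracts it onto a copy of $N$. By van Kampen's theorem, in its groupoid form, a union of two contractible open sets has free fundamental group. Thus $\pi_1(\partial L)$ is a subgroup of a free group, and so is free. Its abelianization $H_1(\partial L)$ is zero, so it is trivial.
\end{proof}

\subsection{A criterion for regularity}

\begin{proposition}\label{prop:criterion}
Let a compact subset of a smooth manifold $M$ be partitioned into finitely many smooth submanifolds, called cells, each homeomorphic to a Euclidean space. Suppose that each point $x$ of this subset has a smooth chart $\CU\cong\R^d\times D$ centered at $x$, where $D$ is an open ball about $0$ in a space with a dilation, such that:
\begin{enumerate}
\item the cell containing $x$ meets $\CU$ in $\R^d\times\{0\}$;
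\item any other cell that meets $\CU$ does so in $\R^d\times(C\cap D)$ for some split cone $C$.
\end{enumerate}
Then the cells form a regular CW complex.
\end{proposition}

\begin{proof}
Fix a cell $Y$. For $x\in\overline Y\setminus Y$, let $C_x$ be the cone of $Y$ in the chart at $x$, and let $\Lambda_x$ be its link. Then $\overline Y\cap\CU=\R^d\times(\overline{C_x}\cap D)$, which contains $\R^d\times\{0\}$. So $\overline Y$ meets every cell in an open and closed subset, and is therefore a union of cells.

Call $x\in\overline Y\setminus Y$ \emph{good} if $\overline{\Lambda_x}$ is a closed ball with interior $\Lambda_x$, where a point counts as a ball of dimension zero. In that case $\overline{C_x}$ is homeomorphic to a closed half-space with interior $C_x$. We make the following observation.

\begin{itemize}
\item[($\dagger$)] Let $P\subseteq M$ be a submanifold that is transversal to all cells, and suppose that every point of $P\cap(\overline Y\setminus Y)$ is good. Then $P\cap\overline Y$ is a topological manifold with boundary, and its interior is $P\cap Y$.
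\end{itemize}

Indeed, $P\cap Y$ is a manifold and is open in $P\cap\overline Y$. At a point $x\in P\cap(\overline Y\setminus Y)$, transversality says that the projection $P\cap\CU\to D$ is a submersion at $x$. So near $x$ the pair $(P\cap\overline Y,\,P\cap Y)$ is homeomorphic to $(\R^e\times\overline{C_x},\,\R^e\times C_x)$ near the origin, for some $e$. This proves ($\dagger$).

We now show that every $x\in\overline Y\setminus Y$ is good, by descending induction on the dimension $d$ of its cell. In the chart at $x$, let $P$ be the product of $\{0\}\subseteq\R^d$ and a sphere in $D$ centered at $0$. By (2), a cell that meets $P$ is tangent there to $\R^d$ and to the dilation. Such a cell is therefore transversal to $P$ and has dimension greater than $d$. By induction, ($\dagger$) applies to $P$. Since
\[
(P\cap\overline Y,\ P\cap Y)\cong(\overline{\Lambda_x},\Lambda_x),
\]
the space $\overline{\Lambda_x}$ is a compact manifold with interior $\Lambda_x$. As $C_x$ is split, either $\Lambda_x$ is a point or Lemma~\ref{lem:ball} applies. In both cases $x$ is good.

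Finally, apply ($\dagger$) with $P=M$. It shows that $\overline Y$ is a compact manifold with interior $Y\cong\R^n$. If $n=0$ it is a point, and otherwise it is a ball by Lemma~\ref{lem:ball}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}
Let $x$ lie in a cell $Y_0$. Take $\Omega$, $\Psi$ and the cones $C_Y$ from Proposition~\ref{prop:slice}, and put $C_{Y_0}=\{0\}$. Since $\Psi$ is a submersion at $x$, there is a chart $\CU\cong\R^d\times D$ inside $\Omega$, centered at $x$, in which $\Psi$ is the projection onto a ball $D\subseteq S$ about $0$.

Let $Y$ be a cell that meets $\CU$. The set $\R^d\times(C_Y\cap D)$ is connected, lies in $\Sigma_Y$, and contains $Y\cap\CU$. As $Y$ is a connected component of $\Sigma_Y$, we get
\begin{equation}\label{eq:local}
Y\cap\CU=\R^d\times(C_Y\cap D).
\end{equation}
So Proposition~\ref{prop:criterion} applies, and the cells form a regular CW complex. Since $X_{\ge0}$ is the closure of the cell $G_{>0}$, Theorem~\ref{thm:main} is proved.

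It remains to determine which cells lie in $\overline Y$. We claim that $\overline Y$ contains every point $x\in X_{\ge0}$ of the Zariski closure of $Y$. Keep the notation above for this $x$. The cell $Y$ meets the Zariski open set $\Omega$, so $C_Y$ is defined. The dense cell $G_{>0}$ meets $\CU$. Writing $C=C_{G_{>0}}$ and taking closures in \eqref{eq:local}, we obtain
\[
X_{\ge0}\cap\CU=\R^d\times(\overline C\cap D).
\]
By continuity, $\Psi(Y)\subseteq C_Y\cap\overline C$. This intersection is stable under the dilation, so it contains a point $p\in D$. The point $(0,p)$ of $\CU$ then lies in $\Sigma_Y\cap X_{\ge0}=Y$. Thus $Y$ meets $\CU$, and \eqref{eq:local} gives $x\in\overline Y$, as claimed.

Lemma~\ref{lem:orbit} holds over $\mathbb C$ with the same proof. Hence each stratum is the real locus of the intersection of a complex $B^+\times B^+$-orbit and a complex $B^-\times B^-$-orbit, for the usual two-sided action. Such an intersection is smooth and irreducible \cite[\S3]{HL11}. Each cell is open in its stratum, and is therefore Zariski dense in it. By the claim, $Y'\subseteq\overline Y$ if and only if $\Sigma_{Y'}$ lies in the Zariski closure of $\Sigma_Y$. \qed

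\section{An example of type \texorpdfstring{$A_1$}{A1}}\label{sec:example}

For $G=PGL_2$, the variety $X$ is the projective space of $2\times2$ matrices. The cell $G_{>0}$ consists of the classes of matrices with positive entries and positive determinant. Take $h=2$, and let $x$ be the vertex whose only nonzero entry is in the lower left corner. Then $J=\emptyset$ and $r_+=r_-=(s_1,1)$. The points of $\Omega$ are
\[
(\dot s_1y_1(-p),\,y_1(q))\cdot\pi(a)=\begin{bmatrix}p&pq-a\\1&q\end{bmatrix},
\]
and $\Psi$ identifies $\Omega$ with $S=\R^3$, with coordinates $(p,q,a)$. The dilation has exponents $(1,1,2)$, and the cone of $G_{>0}$ is
\[
C=\{(p,q,a)\mid p>0,\ q>0,\ 0<a<pq\}.
\]
The torus $H$ rescales $p$ and $q$ independently and fixes $a/pq$. So the weight functions $p$ and $q$ give the splitting $C\cong\R^2\times(0,1)$ of Lemma~\ref{lem:split}. The closed link is a disc bounded by two arcs, on which $a=0$ and $a=pq$ respectively. They correspond to the two $2$-cells whose closures contain $x$.

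\end{document}
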